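\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\trans{\mathsf{T}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\ff{\mathbb{F}}
\def\mm{\mathfrak{m}}
\def\oo{\mathcal{O}}
\def\e{\epsilon}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Realizing Signature Jumps and Alexander Polynomials by Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as the signature function of a link with a given number of components and a given sequence of Alexander polynomials.
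\end{abstract}

\maketitle

\section{Introduction}

The multiplicity of a root of the Alexander polynomial limits how far the Levine--Tristram signature function can jump there. Let $L$ be a link with $\mu_L$ components, and let $A_L$ be its first non-zero Alexander polynomial. Gilmer and Livingston \cite[Theorem 2.1]{GL} proved the following.\vskip.05in

\noindent{\bf Theorem.} {\it The function $\sigma_L$ is locally constant away from the roots of $(t-1)A_L$. Its one-sided jumps have absolute value at most $\mult_\omega(A_L)$ at $\omega\ne\pm1$, at most $\frac12\mult_{-1}(A_L)$ at $-1$, and at most $\mu_L-1$ at $1$.}\vskip.05in

The converse is far from true. For a two-component link with Alexander polynomial $(t^3-1)(t^4+t^3+t^2+t+1)$, these bounds and the obvious parity conditions allow sixteen functions, of which only four occur. For a link with $r+1$ components and Alexander polynomial $(t^3-1)^r$, they allow the Murasugi signature $3r$, which occurs only when $r$ is even.

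In this paper we replace the bounds by necessary and sufficient conditions. The number of components and all the higher Alexander polynomials are prescribed. The polynomials may vanish, may have repeated roots or roots at $\pm1$, and need not be monic or primitive. The missing conditions are congruences that tie together the jumps at different roots, and they come from reciprocity laws. The main difficulty is that the number of components bounds the number of generators of the Alexander module at the maximal ideals $(p,t-1)$, a restriction that Witt classes do not record.

\section{Statements of results}

Let $V$ be a Seifert matrix of an oriented link $L\subset S^3$, coming from a connected surface of genus $g$, and put
$$W=W(V)=(1-t)V+(1-t^{-1})V^\trans .$$
Then $\sigma_L(\omega)$ is the signature of $W(\omega)$; we do not average at discontinuities. The polynomial $\Delta_i(L)$ is the greatest common divisor of the minors of size $2g+\mu_L-i$ of $tV-V^\trans$. Let $h_L$ be the first index at which it is non-zero. We record the non-zero polynomials through the quotients
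$$\delta_i(L)=\Delta_{h_L+i-1}(L)/\Delta_{h_L+i}(L),\qquad i\ge1,$$
whose product is $A_L$. The symbol $\doteq$ denotes equality up to $\pm t^k$.

Write $\bar t=t^{-1}$ and
$$s=1-t,\qquad u=s\bar s=2-t-t^{-1},\qquad w=(1+t)(1+\bar t)=4-u .$$
The ring $\Lambda=\zz[t^{\pm1}]$ is obtained from $\zz[u]$ by adjoining a root of $s^2-us+u$, which has discriminant $-uw$. The coordinate $u$ identifies the upper half circle with $[0,4]$, and we regard $\sigma_L$ as a function on $(0,4]$. A {\it prime} is a prime element of $\zz[u]$, taken up to sign; prime numbers are included. Primes other than $u$ and $w$ are {\it ordinary}.

\subsection{Conditions at the roots}

A {\it datum} consists of an integer $r\ge0$, a function $\sigma\colon(0,4]\to\zz$, and a sequence
$$\delta_i=(1-t)^{m_i(u)}(1+t)^{m_i(w)}\prod_{f\text{ ordinary}}f^{m_i(f)},\qquad i\ge 1,$$
with $\delta_{i+1}\mid\delta_i$ and $\delta_i=1$ for large $i$. A link {\it realizes} the datum if $\mu_L-h_L=r$, $\sigma_L=\sigma$ and $\delta_i(L)\doteq\delta_i$ for all $i$.

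For any prime $f$, let $o_f$ and $e_f$ count the $i$ for which $m_i(f)$ is odd, respectively positive and even. A {\it sum of $n$ signs} is a sum of $n$ terms equal to $\pm1$. The datum is {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] $o_u+e_u=r$, and $o_f+e_f\le r$ for every prime $f$ with $f(0)\ne\pm1$.
\item[(A2)] Each positive even integer occurs an even number of times among the $m_i(u)$. Each odd integer occurs an even number of times among the $m_i(w)$. Hence $\prod\delta_i\doteq(1-t)^rP$ for some $P\in\zz[u]$.
\item[(A3)] The function $\sigma$ is locally constant away from the roots of $P$. At a root $\xi\in(0,4)$ of a prime $f$,
$$\tfrac12\big(\sigma(\xi+)-\sigma(\xi-)\big)\quad\text{and}\quad\tfrac12\big(\sigma(\xi+)+\sigma(\xi-)\big)-\sigma(\xi)$$
are sums of $o_f$ and of $e_f$ signs, respectively. Also $\sigma(0+)$ is a sum of $o_u$ signs, and $\sigma(4-)-\sigma(4)$ is a sum of $e_w$ signs.
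\end{itemize}
These conditions imply the bounds quoted in the introduction.

Given an admissible datum, put $\sigma_0=\sgn P$ if $r$ is odd and $\sigma_0=1-\sgn P$ if $r$ is even. Fix the sign of $P$ by requiring $\sigma(0+)\equiv\sigma_0(0+)\bmod 4$. By (A3), the function
$$\tau=(\sigma-\sigma_0)/4 \bmod 2$$
is then defined on $(0,4)$ away from the roots of $P$. Extend it by zero outside $[0,4]$. For a prime $f$, let $\tau_f\in\ff_2$ be the number of real roots of $f$ across which $\tau$ changes. Note that $\sum_f\tau_f=0$.

\subsection{Conditions at the prime numbers}

A {\it point} is a maximal ideal $\mm$ of $\zz[u]$; let $p$ be the prime number it contains. A {\it branch at $\mm$} is a prime $\beta$ of $\zz_p[u]$ that lies in $\mm\zz_p[u]$, normalized to be $p$, $w$ or a monic polynomial. The prime $p$ counts as a different branch at each point containing it. A branch is {\it on $f$} if it divides $f$, is {\it ordinary} if it is not $u$ or $w$, and is {\it special} if $\mm=(p,u)$. Thus $u$ is special for every $p$, and $w$ is special only for $p=2$.

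Each branch has a local field $k_\beta$. It is $\qq_p[u]/(\beta)$ if $\beta\ne p$, and the completion of $\ff_p(u)$ at $\mm$ if $\beta=p$. For $a\in\qq_p(u)^*$, let $v_\beta(a)$ be the exponent of $\beta$ in $a$, and let $a_\beta\in k_\beta^*$ be the residue of $a\beta^{-v_\beta(a)}$.

For ordinary $\beta$, let $\chi_\beta\colon k_\beta^*\to\ff_2$ be the character whose kernel is the group of norms from $k_\beta[s]/(s^2-us+u)$. Call $\beta$ {\it split} if $\chi_\beta=0$; the branches $u$ and $w$ count as non-split. With Hilbert symbols $(\ ,\ )_p$ written additively, set
$$\{a,b\}_\beta=\begin{cases}\chi_\beta\big((-1)^{v_\beta(a)v_\beta(b)}a_\beta^{v_\beta(b)}b_\beta^{v_\beta(a)}\big)&\text{if $\beta$ is ordinary,}\\ (a_\beta,b_\beta)_p&\text{if $\beta=u$ or $w$.}\end{cases}$$
Finally, put $n_u=o_u$ and $n_w=r-o_w$.

A {\it solution} for an admissible datum consists of $\gamma\in\{1,1+u\}$ and elements $\e_\beta\in\ff_2$, almost all zero, that satisfy the conditions below. In them $Q=\gamma P$ and $\e'_\beta=\e_\beta+\{\gamma,P\}_\beta$.
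\begin{itemize}
\item[(E1)] $\sum_{\beta\text{ at }\mm}\e_\beta=0$ for every point $\mm$.
\item[(E2)] $\sum_{\beta\text{ on }f}\e_\beta=\tau_f$ for every prime $f$.
\item[(E3)] $\e_\beta=0$ if $\beta$ is ordinary and is either split or on no prime $f$ with $o_f>0$.
\item[(E4)] $\e'_\beta=(r+1)\chi_\beta(Q_\beta)$ if $\beta$ is special, ordinary, and on a prime $f$ with $o_f=r>0$.
\item[(E5)] Let $\beta$ be special and equal to $u$ or $w$. If $n_\beta=0$, then $Q_\beta$ is a square in $\qq_p$. If $n_\beta\le1$, or if $n_\beta=2$ and $Q_\beta$ is a square in $\qq_p$, then $\e'_\beta=0$.
\item[(E6)] If $r=2$, then for each $p$ there is $c\in\qq_p(u)^*$ with $\e'_\beta=\{c,Q\}_\beta$ for all $\beta$ at $(p,u)$.
\end{itemize}

\begin{thm}\label{main}
Every link realizes an admissible datum, and that datum has a solution. Conversely, if an admissible datum has a solution, then for every $h\ge1$ it is realized by a link with $h_L=h$ and $\mu_L=r+h$.
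\end{thm}

In particular, the possibilities depend on $\mu_L$ and $h_L$ only through their difference.

At a point that contains at most one prime factor of $uwP$, conditions (E1) and (E3) allow us to replace all the $\e_\beta$ by zero. So only finitely many points matter. For each $\gamma$, conditions (E1)--(E5) amount to a finite linear system over $\ff_2$, together with the requirement that at most two given numbers be squares. We have no closed formula for (E6), but it too is effective.

\begin{prop}\label{effective}
In {\rm(E6)} one may take $c\in\zz_p[u]$ with $\deg c\le2\deg P+2$. There is an algorithm that lists the signature functions of the links with given $\mu_L$ and $A_L$.
\end{prop}

The criterion often reduces to one congruence for each component of a graph. Let $\Gamma$ have as vertices $u$, $w$ and the ordinary primes with $o_f>0$. Join two vertices if they have non-split branches at a common point. Define $\Gamma'$ in the same way, but ignore the points $(p,u)$. For a set $C$ of vertices, put $\tau_C=\sum_{f\in C}\tau_f$.

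\begin{cor}\label{graph}
Fix an admissible datum.
\begin{itemize}
\item[(a)] Suppose $r=1$, as for a two-component link with non-zero Alexander polynomial. The datum is realized if and only if there is $a\in\ff_2$ such that $\tau_C=a\sum_{f\in C}v_2(f(4))$ for every component $C$ of $\Gamma'$ not containing $w$.
\item[(b)] Suppose $n_u,n_w\ge3$, and $o_f<r$ for every ordinary $f$ with $f(0)\ne\pm1$. The datum is realized if and only if $\tau_C=0$ for every component $C$ of $\Gamma$.
\end{itemize}
\end{cor}

For typical polynomials the conditions at the roots already suffice.

\begin{cor}\label{generic}
Fix an admissible datum with $e_u=o_w=0$. Suppose that $|f(4)|$ is neither a square nor twice a square whenever $o_f>0$ and $f$ has a root in $(0,4)$. Then the datum is realized.
\end{cor}

The algebraic tools are collected in \S\ref{tools}. The two halves of Theorem~\ref{main} are proved in \S\ref{nec} and \S\ref{suf}, and the remaining statements in \S\ref{cors}. Examples are given in \S\ref{ex}.

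Conditions (A1)--(A3) are in essence known. They refine \cite[\S8]{GL}, where the numbers $o_f$ and $e_f$ appear; the limit $\sigma(0+)$ is studied further in \cite{BZ,CMP}. Without signatures, realization theorems go back to Hosokawa \cite{Hos} for the Alexander polynomial of a link and to Levine \cite{Lev} for the higher polynomials of a knot. Livingston \cite{Liv} characterized the averaged signature functions of knots, with the polynomial left free.

The closest earlier work is that of Bayer-Fluckiger \cite{BF1}. She solved the realization problem for knots whose Alexander polynomial is monic, takes the value $\pm1$ at $-1$, and is a product of distinct irreducible symmetric polynomials; see \cite{BF2} for high-dimensional knots. The graph on the irreducible factors is hers, and we follow \cite{BT,BF1} in assembling a lattice from local ones by means of product formulas. Conditions (E4)--(E6) express the effect of the number of components.

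\section{Hermitian forms and Seifert matrices}\label{tools}

Let $K$ be a field that is a $\zz[u]$--algebra with $uw\ne0$, and write $K[s]=K\otimes_{\zz[u]}\Lambda$. A {\it form over $K$} is a non-degenerate Hermitian form over $K[s]$, and a {\it norm} is a norm from $K[s]$. Every form is diagonal, with entries in $K^*$. We write $\sim$ for Witt equivalence, that is, isometry up to copies of $\langle1,-1\rangle$. Equivalent forms of the same rank are isometric.

For a form of rank $n$, put $\disc=(-1)^{n(n-1)/2}\det$, taken modulo norms. The classes of even rank and trivial discriminant make up a group $I^2(K)$, generated by the forms $\pf{a,b}=\langle1,-a,-b,ab\rangle$. Over a non-archimedean local field, and over $\ff_p(u)$, forms are classified by rank and discriminant \cite[Ch.~10]{Sch}. If $K[s]$ is not a field, they are classified by rank alone, and we pass over this case where it is trivial.

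\subsection{Jordan splittings and residues}

Let $\oo$ be a discrete valuation ring that is a $\zz[u]$--algebra, with uniformizer $\pi$. We assume either that $uw$ is a unit, and then call $\pi$ ordinary, or that $\pi$ is $u$ or $w$ and the residue characteristic is zero. The next lemma is standard; compare \cite{Jac} and \cite[Lemma 3.1]{GL}.

\begin{lem}\label{jordan}
A Hermitian matrix $H$ over $\oo[s]$ is congruent to a sum of a zero matrix, of blocks $\langle\pi^jc\rangle$ with $c\in\oo^*$, and, if $\pi=u$ or $w$, of {\rm binary blocks}. A binary block is a $2\times2$ matrix whose off-diagonal entries have odd valuation $j$ in $1\mp t$ and whose diagonal entries have larger valuation.

For each $j$, the residues of the units $c$ define a {\rm residual form}, which is Hermitian for ordinary $\pi$ and quadratic otherwise. The residual forms, and the number of binary blocks of each valuation, are invariants of $H$. If $\oo$ is complete, they classify $H$ when $\det H\ne0$, and binary blocks are hyperbolic.
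\end{lem}

\begin{proof}
Factor out the largest possible power of $\pi$. If the reduction is non-zero, some vector has unit length, and it splits off. Otherwise $\pi=u$ or $w$, the least valuation of an entry is odd and is attained off the diagonal, and a binary block splits off. The $j$th residual form is induced by $\pi^{-j}H$ on $\{x: H(x,\cdot)\equiv0\bmod\pi^j\}$, modulo the radical of the reduction.

Let $\oo$ be complete. Unimodular forms are determined by their reductions, by Hensel's lemma. Minus the determinant of a binary block is a norm, so the block has a primitive isotropic vector. Since $2$ is a unit, the other diagonal entry can then be cleared.
\end{proof}

Let $K$ be the fraction field of a complete $\oo$. Suppose $\pi$ is ordinary and $K[s]$ is a field. Then a form is $\varphi_0\oplus\pi\varphi_1$ with $\varphi_0,\varphi_1$ unimodular. It is anisotropic if both reductions are. As in Springer's theorem, the Witt classes $\partial^0\varphi,\partial^1\varphi$ of the reductions are therefore invariants and determine the class of $\varphi$. There is a unimodular lattice exactly when $\partial^1\varphi=0$. If $\pi=u$ or $w$, then $\pi$ is a norm. Every form then has a unimodular lattice, and reduction identifies forms over $K$ with quadratic forms over the residue field.

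For a branch $\beta$ at $\mm$, complete $\zz[u]$ at $\mm$, take the fraction field, and complete it at $\beta$. The result $K_\beta$ contains $\qq_p(u)$ and has residue field $k_\beta$. If $\beta$ is special, it contains $\zz_p[[u]]$. By the preceding paragraph, $I^2(K_\beta)$ is trivial if $\beta$ is split and has order two otherwise. Let $\inv_\beta\colon I^2(K_\beta)\to\ff_2$ be the injection. For ordinary $\beta$ we have $\inv_\beta=\chi_\beta(\disc\partial^0)=\chi_\beta(\disc\partial^1)$, and in all cases
$$\inv_\beta\pf{a,b}=\{a,b\}_\beta .$$

\subsection{Reciprocity, norms and lattices}

The following is a case of Kato's reciprocity law \cite[\S1]{Kato}. We include a proof.

\begin{lem}\label{recip}
If $\mm$ contains $p$ and $a,b\in\qq_p(u)^*$, then $S_\mm(a,b):=\sum_{\beta\text{ at }\mm}\{a,b\}_\beta$ is zero.
\end{lem}

\begin{proof}
The symbols are symmetric and bimultiplicative, and $\{a,a\}_\beta=\{a,-1\}_\beta$.

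First let $uw\notin\mm$. If $s^2-us+u$ has a root modulo $\mm$, all branches are split. Otherwise, for $b\in\zz_p[u]$ prime to $\beta$, the value $\chi_\beta(b_\beta)$ is the parity of the intersection multiplicity of $\beta$ and $b$ at $\mm$. So all terms vanish if $a$ is a unit at $\mm$, and there are two equal terms if $a$ and $b$ are distinct branches. Thus $S_\mm=0$.

Next we show that $\sum_{\mm\ni p}S_\mm=0$. The terms with $\beta=p$ sum to zero by Artin reciprocity for $\ff_p(t)/\ff_p(u)$, which splits at infinity. The other terms are the invariants of the residues of $(a)\cup(b)\cup(-uw)\in H^3(\qq_p(u),\zz/2)$; at $u$ and $w$, use $(u)\cup(-uw)=(w)\cup(-uw)=0$. At the remaining closed points of the projective line, $-uw$ is locally a square. The corestrictions of all the residues sum to zero \cite[\S7.4]{GS}, and corestriction preserves invariants. This proves the claim, and with it the lemma for $p=2$.

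For odd $p$ we now have $S_{(p,u)}=S_{(p,w)}$. We may assume that $a\in\zz_p[u]$ is a unit at one of these two points, say $(p,w)$. Take $\ell\in\zz_p[u]$ with $\ell(0)=1$ and $\ell(4)=a(4)$. Then $\ell$ is a square in the completion at $(p,u)$, and $a\ell$ is a square in the completion at $(p,w)$. Hence $S_{(p,u)}(a,b)=S_{(p,u)}(a\ell,b)=S_{(p,w)}(a\ell,b)=0$.
\end{proof}

\begin{lem}\label{norms}
Let $R=\zz$ or $\zz_p$. A series $1+a_1u+\cdots\in R[[u]]$ with $a_1\in2R$ is a norm from $R[[s]]$. Also $\pf{1+u,-1}\sim0$.
\end{lem}

\begin{proof}
The norm of $1+cu$ is $1+2cu+\cdots$. For $j\ge1$, the norm of $1+cu^js$ is $1+cu^{j+1}+c^2u^{2j+1}$. A convergent product of such elements gives the first statement. The second holds because $\langle1,1\rangle$ represents $1+s\bar s$.
\end{proof}

\begin{lem}\label{glue}
Let $R$ be $\zz_p[u]$, or its localization or completion at $(p,u)$. In a form over the fraction field of $R$, choose an integral lattice over $R_{(\pi)}[s]$ for each prime $\pi$ of $R$. Suppose that almost all of them are localizations of one free $R[s]$--lattice. Then their intersection is a free integral $R[s]$--lattice with the given localizations.
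\end{lem}

\begin{proof}
The intersection is reflexive and has the given localizations \cite[Ch.~VII, \S4]{Bou}. It is projective because $R[s]$ is regular of dimension two. Finitely generated projective modules are free over a local ring, and also over $\zz_p[t^{\pm1}]$ \cite{Swan}.
\end{proof}

Lattices over $R_{(\pi)}[s]$ correspond to lattices over its completion, so we may choose them there.

\subsection{Seifert matrices}

Let $R$ be $\zz$, $\qq$, $\zz_p$ or $\qq_p$. A {\it Seifert matrix over $R$} is a square matrix $V$ such that $V-V^\trans$ has free cokernel. The rank of this cokernel is the {\it corank} of $V$. By Seifert's band construction, an integral Seifert matrix of corank $r$ belongs to a link with $r+1$ components.

Put $G=W/s=V-t^{-1}V^\trans$. Call $V$ {\it regular} if $\det G\ne0$, and {\it trivial} if $G$ is invertible over $R[t^{\pm1}]$. The {\it type} of a regular $V$ at a prime $\pi$ of $R[u]$ is the list of Jordan invariants of $W$ at $\pi$, omitting the blocks that become invertible after division by $s$. The omitted blocks are the unimodular ones if $\pi\ne u$, and the binary blocks of valuation one if $\pi=u$.

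\begin{lem}\label{linear}
Let $H$ be a Hermitian matrix over $R[t^{\pm1}]$ with $H(1)=B\oplus U$, where $U$ is invertible over $R$ and may be empty. There are a Seifert matrix $V$, of corank equal to the size of $B$, and a trivial Seifert matrix $N$ such that $W(V)\oplus uU$ is congruent to $W(N)\oplus uH$.
\end{lem}

\begin{proof}
Write $H=H(1)+sF(s)+\bar sF(\bar s)^\trans$, where $F$ is a matrix of polynomials. Taking for $Y$ a nilpotent block shift, we find constant matrices $C_1,C_2$ with $C_1^\trans(I+sY)^{-1}C_2=-F(s)$. Set
$$N=\begin{pmatrix}0&I+Y^\trans\\ Y&0\end{pmatrix},\qquad C=\begin{pmatrix}C_1\\ C_2\end{pmatrix},\qquad V'=\begin{pmatrix}N&C\\ C^\trans&H(1)\end{pmatrix}.$$
The off-diagonal blocks of $W(N)$ are $s(I+\bar sY^\trans)$ and $\bar s(I+sY)$, so $N$ is trivial. Clearing the blocks $uC$ and $uC^\trans$ of $W(V')$ leaves $uH(1)-u^2C^\trans W(N)^{-1}C=uH$. The basis vectors that carry $U$ lie in the kernel of $V'-V'^\trans$. Hence they split off, and $V'$ is congruent to $V\oplus U$ with $V$ as required.
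\end{proof}

\begin{lem}\label{field}
Let $R=\qq$ or $\qq_p$.
\begin{itemize}
\item[(a)] Any types prescribed at finitely many primes, with empty type at all others, are those of a regular Seifert matrix.
\item[(b)] Regular Seifert matrices with the same types become congruent after adding trivial integral Seifert matrices.
\end{itemize}
\end{lem}

\begin{proof}
A square matrix over a field is congruent to the sum of an invertible matrix and of nilpotent Jordan blocks \cite{Gab}. For a regular matrix these blocks have even size, and they are then trivial integral Seifert matrices. So we may work with invertible matrices.

(a) Lemma~\ref{linear} gives an invertible $V$ with the prescribed type at one prime $\pi$. The operator $T=V^{-1}V^\trans$ is an isometry of $V$, so the primary components of $2-T-T^{-1}$ are orthogonal. The component belonging to $\pi$ has the prescribed type at $\pi$ and empty type elsewhere. Take the sum over $\pi$.

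(b) We use Trotter's trace \cite{Tro}. The cokernel $M$ of $G$ carries the pairing $\bar x^\trans G^{-1}y$, with values in $R(t)/R[t^{\pm1}]$. By Lemma~\ref{jordan}, the types determine its primary parts, and hence the pairing, up to isometry. The constant vectors map isomorphically onto $M$. Apply to the pairing the functional ``constant term at $t=\infty$ minus constant term at $t=0$''. On constant vectors this gives $x^\trans V^{-1}y$. So the types determine $V^{-1}$, and therefore $V$, up to congruence.
\end{proof}

\section{Proof of Theorem~\ref{main}: necessity}\label{nec}

Let $V$ be a Seifert matrix of $L$, and put $r=\mu_L-h_L$. Then $W$ has rank $2g+r$.

\subsection{Admissibility}\label{adm}

Apply Lemma~\ref{jordan} to $W$ at each prime of $\zz[u]$. The blocks give the elementary divisors of $G$, so the $\delta_i(L)$ have the required shape, with exponents as follows.
\begin{itemize}
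\item For ordinary $f$, a block $\langle f^jc\rangle$ gives an exponent $m_i(f)=j$.
\item A block $\langle u^jc\rangle$ gives $m_i(u)=2j-1$. A binary block of valuation $j$ gives $j-1$ twice.
\item A block $\langle w^jc\rangle$ gives $m_i(w)=2j$. A binary block of valuation $j$ gives $j$ twice.
\end{itemize}
This proves the first two sentences of (A2).

The splitting at $f$ computes the signature near each root $\xi$ of $f$. For $\xi\in(0,4)$, a block $\langle f^jc\rangle$ with $j$ odd contributes $\sgn(c(\xi)f'(\xi))$ to the first quantity in (A3). One with $j>0$ even contributes $\sgn c(\xi)$ to the second. Binary blocks have signature zero at and near $\xi=0$ or $4$. Each block $\langle u^jc\rangle$ contributes $\sgn c(0)$ to $\sigma(0+)$, and each $\langle w^jc\rangle$ with $j>0$ contributes $\sgn c(4)$ to $\sigma(4-)-\sigma(4)$. This proves (A3).

In a suitable basis,
$$V=\begin{pmatrix}V_0&C\\ C^\trans&B\end{pmatrix},\qquad V_0=\begin{pmatrix}X&I+Y^\trans\\ Y&Z\end{pmatrix},$$
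where $B,X,Z$ are symmetric and $V_0$ has size $2g$. Let $\Lambda'$ be obtained from $\Lambda$ by inverting the polynomials with value $\pm1$ at $t=1$. The matrix $W(V_0)/s$ is invertible over $\Lambda'$, so over this ring
\begin{equation}\label{split}
W\cong W(V_0)\oplus uH',\qquad H'=B-uC^\trans W(V_0)^{-1}C .
\end{equation}
Here $H'$ has entries in $\Lambda'$ and has rank $r$; in particular $r\ge0$. The localization at any prime $f$ with $f(0)\ne\pm1$ contains $\Lambda'$. At such a prime the non-trivial elementary divisors of $G$ are those of $sH'$. This proves (A1).

\subsection{Conditions (E1)--(E3)}

Let $\theta(a)$ denote $\langle a\rangle$ if $r$ is odd and $\langle1,-a\rangle$ if $r$ is even. Then $\theta(P)$ has discriminant $P$ and signature $\sigma_0$.

\begin{lem}\label{global}
Fix an admissible datum. Let $\varphi$ be a form over $\qq(u)$ with rank congruent to $r$ modulo $2$, discriminant $P$, and signature $\sigma$ at almost all points of $(0,4)$. Then the elements $\e_\beta(\varphi)=\inv_\beta(\varphi-\theta(P))$ are almost all zero and satisfy {\rm(E1)} and {\rm(E2)}.
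\end{lem}

\begin{proof}
The class $\varphi-\theta(P)$ is a combination of forms $\pf{a,b}$. So almost all terms vanish, and Lemma~\ref{recip} gives (E1).

Let $f$ be ordinary, and let $F_f$ be the fraction field of $\zz[u]/(f)$, a global field. We may assume that $F_f[s]$ is a field. The residue $\partial^1(\varphi-\theta(P))$ at $f$ has even rank; let $d_f\in F_f^*$ be its discriminant. The branches on $f$ are the non-archimedean places of $F_f$ at which $u$ is integral, and $\e_\beta(\varphi)=\chi_\beta(d_f)$. At a root $\xi\in(0,4)$ of $f$, the signature of this residue is, up to sign, half the jump of $\sigma-\sigma_0$. So $d_f$ is negative at $\xi$ exactly when $\tau$ changes there. At all other places $s^2-us+u$ splits. The product formula for $d_f$ is therefore (E2).

For $f=u$ or $w$, the class reduces to a rational quadratic form of even rank and trivial discriminant. Its Clifford invariant has local components $\e_\beta(\varphi)$ at the prime numbers and $\tau_f$ at infinity. These sum to zero.
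\end{proof}

Let $\varphi$ be the non-degenerate part of $W$. The $(2g+r)$th exterior power of $W$ is Hermitian of rank one. It therefore equals $d\,x\bar x^\trans$, with $x$ a primitive vector over $\Lambda$ and $d\in\zz[u]$. Here $d$ is the greatest common divisor of the maximal non-zero minors of $W$, so $d=\pm u^{g+r}P$. A non-zero principal minor of this size is $d$ times a norm, so $\disc\varphi=\pm P$. The sign is positive because $\sigma\equiv\sigma_0\bmod4$.

Set $\e_\beta=\e_\beta(\varphi)$. Lemma~\ref{global} gives (E1) and (E2). If an ordinary branch is on no prime with $o_f>0$, then $\partial^1$ vanishes there for both $\varphi$ and $\theta(P)$. This gives (E3).

\subsection{The special branches}\label{special}

Dividing the first $g$ basis vectors by $\bar s$ turns $W(V_0)$ into
$$H_0=\begin{pmatrix}X&I+\bar sY^\trans\\ I+sY&uZ\end{pmatrix}.$$
The integral form $H_0(1)\oplus\langle1,-1\rangle$ is odd and unimodular of signature zero, so it is congruent to a sum of copies of $\langle1,-1\rangle$. Diagonalizing $H_0\oplus\langle1,-1\rangle$ in the corresponding basis gives a form $\langle z_1,-z_2,\dots,-z_{2g+2}\rangle$ with $z_i\in1+u\zz[[u]]$. By Lemma~\ref{norms}, each $z_i$ is $1$ or $1+u$ modulo norms, and $\langle1,-(1+u)\rangle$ has order at most two. So there is $\gamma\in\{1,1+u\}$ with $W(V_0)\sim\langle1,-\gamma\rangle$ over the fraction field of $\zz[[u]]$.

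Let $\psi$ be the non-degenerate part of $H'$, which has rank $r$. By \eqref{split}, for every special $\beta$,
\begin{equation}\label{rel}
\varphi\sim\langle1,-\gamma\rangle\oplus\psi\quad\text{over }K_\beta .
\end{equation}
Expanding gives $\theta(Q)+\langle1,-\gamma\rangle-\theta(P)\sim\pf{\gamma,\pm P}$, and $\{\gamma,-1\}_\beta=0$ by Lemma~\ref{norms}. So for any form $\psi$ of rank $r$, relation \eqref{rel} is equivalent to
\begin{equation}\label{rel2}
\disc\psi=Q\ \text{ over }K_\beta\quad\text{and}\quad\inv_\beta(\psi-\theta(Q))=\e'_\beta .
\end{equation}

Let $\beta$ be special, ordinary and non-split, on a prime with $o_f=r>0$. Then $\partial^0\theta(Q)$ is zero for odd $r$ and is $\langle1,-Q_\beta\rangle$ for even $r$. Given \eqref{rel2}, it follows that
\begin{equation}\label{first}
\text{(E4) holds at $\beta$ if and only if }\partial^0\psi=0 .
\end{equation}
All $r$ Jordan exponents of $H'$ at $f$ are odd, so (E4) holds. At a split branch both sides of (E4) are zero.

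Let $\beta$ be $u$ or $w$. Discarding the binary blocks of $H'$ shows that $\psi$ is equivalent over $K_\beta$ to a quadratic form over $\qq_p$ of rank $n_\beta$. Note that $n_\beta\equiv r\bmod2$. By the classification of $p$--adic quadratic forms \cite[Ch.~IV, Prop.~6]{Ser}, condition (E5) says exactly this:
\begin{equation}\label{padic}
\text{there is a quadratic form $q$ over $\qq_p$ of rank $n_\beta$ with $\disc q=Q_\beta$ and $\inv_\beta(q-\theta(Q_\beta))=\e'_\beta$.}
\end{equation}
So (E5) holds.

Finally, if $r=2$ and $c$ is a non-zero value of $\psi$, then $\psi\cong c\langle1,-Q\rangle$ over each special $K_\beta$. Thus $\psi-\theta(Q)\sim-\pf{c,Q}$, which gives (E6).

\section{Proof of Theorem~\ref{main}: sufficiency}\label{suf}

Fix an admissible datum and a solution. We construct a rational Seifert matrix with the right signature function, and then find a suitable lattice in it one prime number at a time.

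\subsection{A rational Seifert matrix}\label{rational}

We first prescribe the types.

{\it Ordinary non-constant primes $f$ dividing $P$.} The type will be given by a form
$$\Xi_f=\langle f^{m_i(f)}c_i: m_i(f)>0\rangle,$$
where the $c_i$ are units at $f$ and only their residues in $F_f^*$ matter. If $F_f[s]$ is not a field, take $c_i=1$. Otherwise, by (A3) and weak approximation, choose the signs of the $c_i$ at the roots in $(0,4)$ so that the contributions listed in \S\ref{adm} add up to the prescribed values.

Let $d=\disc\partial^1(\Xi_f-\theta(P))$. As in Lemma~\ref{global}, $d$ is negative at a root in $(0,4)$ exactly when $\tau$ changes there. Suppose $o_f>0$. By (E2), (E3) and the existence theorem for norm residue symbols \cite[71:19]{OM}, there is $d'\in F_f^*$ with the same signs as $d$ at these roots and with $\chi_\beta(d')=\e_\beta$ for all $\beta$ on $f$. Multiply by $dd'$ one of the $c_i$ with $m_i(f)$ odd. Now
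\begin{equation}\label{match}
\chi_\beta\big(\disc\partial^1(\Xi_f-\theta(P))\big)=\e_\beta\quad\text{for all $\beta$ on $f$.}
\end{equation}
If $o_f=0$, this already holds by (E3).

If $e_f>0$, multiply one of the $c_i$ with $m_i(f)$ even by a totally positive element. By weak approximation we can choose it so that $\disc\Xi_f=Q$ over $K_\beta$ for the finitely many special branches on $f$. This does not disturb \eqref{match}.

{\it The prime $u$.} Here $Q_u=P_u$ and $\e'_u=\e_u$, where $P_u$ is the lowest non-zero coefficient of $P$. For each $p$, statement \eqref{padic} gives a $p$--adic form of rank $o_u$ and discriminant $P_u$. There is also a real form of rank $o_u$ and signature $\sigma(0+)$, and by our choice of sign its discriminant has the sign of $P_u$. Condition (E2) for $u$ is the product formula for these forms. So they come from a rational quadratic form $q_u$ \cite[Ch.~IV, Prop.~7]{Ser}. Use its diagonal entries as the units in the $o_u$ blocks of rank one. Add the binary blocks called for by the even exponents.

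{\it The prime $w$.} Let $q'$ be the $2$--adic form of rank $n_w$ given by \eqref{padic}. By (A1), $e_w\le n_w$. Weak approximation gives a rational form $q_w$ of rank $e_w$ and signature $\sigma(4-)-\sigma(4)$ that is a summand of $q'$ over $\qq_2$. Use its entries in the $e_w$ blocks of rank one. Add the binary blocks called for by the odd exponents.

Lemma~\ref{field} gives a regular rational Seifert matrix $V_\qq$ with these types. It has corank $r$ and, by \S\ref{adm}, signature function $\sigma$. Let $\varphi$ be the form $W(V_\qq)$. Its determinant is a rational multiple of $P$ times a power of $u$, and its reduction at $u$ is equivalent to $q_u$. Hence $\disc\varphi=P$, and Lemma~\ref{global} applies.

We claim that $\e_\beta(\varphi)=\e_\beta$ for every branch. By construction and (E3), this holds except possibly when $\beta=p$ or $w$. Both families satisfy (E1) and (E2). By (E1), they agree on the branch $p$ at each point not containing $w$. By (E2) for the prime $p$, they agree on $p$ at $(p,w)$ too. Then (E1) at that point shows that they agree on $w$.

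\subsection{A form of rank $r$}\label{rankr}

Fix $p$. We find a form $\psi$ of rank $r$ over $\qq_p(u)$ that satisfies \eqref{rel} at all branches at $(p,u)$.

Let $r\ge3$. Every quadratic form in more than eight variables over $\qq_p(u)$ is isotropic. This is due to Parimala and Suresh \cite{PS} for odd $p$, and to Leep \cite{Leep} for all $p$. Hence every Hermitian form of rank at least five is isotropic. So the class of $\varphi-\langle1,-\gamma\rangle$ has a representative $\psi$ of rank $r$.

For $r=2$, take $\psi=c\langle1,-Q\rangle$ with $c$ as in (E6). Then \eqref{rel2} holds.

For $r\le1$, conditions (E3)--(E5) give $\e'_\beta=0$ at all special branches. If $r=1$, take $\psi=\langle Q\rangle$. If $r=0$, then $Q(0)=1$ by (A1) and our choice of sign, and $Q(4)$ is a $2$--adic square by (E5). So the coefficient of $u$ in $Q$ is even, and $Q$ is a norm by Lemma~\ref{norms}. Thus $\psi=0$ satisfies \eqref{rel2}.

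We next adjust $\psi$ along the prime $p$, whose residue field is $F=\ff_p(u)$. Let $\beta$ be the branch $p$ at $(p,u)$, so that $k_\beta=\ff_p((u))$. Write $\psi=\psi_0\oplus p\psi_1$, where the $\psi_i$ are diagonal with entries that are units at $p$, and let $\tilde\psi_i$ be their reductions.

Choose forms $\Psi_1$ and $\Psi_0$ over $F$, of ranks $o_p$ and $r-o_p$, such that $\Psi_1\sim\partial^1\varphi$ over $F$ and $\Psi_0\sim\tilde\psi_0$ over $k_\beta$. The parities are right, and forms are classified by rank and discriminant, so there is no difficulty in positive rank. If $o_p=0$, then (E3) says that $\disc\partial^1\varphi$ is everywhere a local norm, so $\partial^1\varphi=0$ by the Hasse norm theorem. If $o_p=r>0$, use \eqref{first}. By \eqref{rel}, we also have $\Psi_1\sim\tilde\psi_1$ over $k_\beta$.

An element of $F^*$ that is a norm over $k_\beta$ can be multiplied by a global norm so as to become a polynomial in $1+u^2\ff_p[u]$. Lift this polynomial to $z\in1+u^2\zz_p[u]$. By Lemma~\ref{norms}, multiplying an entry of $\psi$ by $z$ preserves \eqref{rel}. So whenever $\psi_i\ne0$, we can arrange that $\tilde\psi_i\sim\Psi_i$ over $F$.

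If one $\psi_i$ has larger rank than $\Psi_i$, do this for that $i$. Over the completion at $p$, the excess then consists of hyperbolic planes. Since $\langle1,-1\rangle\cong\langle p,-p\rangle$, they can be moved to the other summand, and Lemma~\ref{jordan} gives a corresponding splitting over $\qq_p(u)$. The ranks now agree. Adjusting once more, we obtain $\tilde\psi_i\cong\Psi_i$ for $i=0,1$. Consequently:
\begin{equation}\label{vertical}
\text{at $p$, we have $\partial^1\psi=\partial^1\varphi$, and $\psi$ has a lattice with Jordan exponents $m_1(p),\dots,m_r(p)$.}
\end{equation}

\subsection{A $p$--adic Seifert matrix}

Put $\kappa=\varphi\oplus-\psi$. We choose a lattice in $\psi\oplus\kappa$ at each prime $\pi$ of $\zz_p[u]$.

If $\pi\notin(p,u)$, take the sum of the lattice $W(V_\qq)$ in $\varphi$ and a unimodular lattice in the hyperbolic form $\psi\oplus-\psi$.

If $\pi\in(p,u)$, then $\kappa$ has a unimodular lattice, by \eqref{rel} and \eqref{vertical}. We add to it a lattice in $\psi$, chosen as follows.
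\begin{itemize}
\item For $\pi=p$, take the lattice in \eqref{vertical}.
\item For $\pi=u$, the form $\psi$ is equivalent to $q_u$, so it is the sum of $q_u$ and a hyperbolic form of rank $e_u$. Take a lattice whose blocks are $u^{-1}$ times those prescribed for $V_\qq$.
\item For $\pi=w$ and $p=2$, the form $\psi$ is the sum of $q'$ and a hyperbolic form of rank $o_w$, by \eqref{rel2}. Since $q_w$ is a summand of $q'$, there is a lattice with the prescribed type.
\item For any other $\pi$, let $\Xi=\Xi_f$ if $\pi$ is on a factor $f$ of $P$, and let $\Xi=0$ otherwise. Its rank is at most $r$ by (A1). We claim that $\psi$ is isometric over $K_\pi$ to the sum of $\Xi$ and a unimodular form, and we take this lattice.
\end{itemize}
To prove the claim, we may assume that $\pi$ is non-split and $r>0$. We have $\partial^1\psi=\partial^1\varphi=\partial^1\Xi$. Since $\partial^1$ detects $I^2(K_\pi)$, it is enough to match discriminants. If $\Xi$ has rank less than $r$, do so by the choice of the unimodular summand. If it has rank $r$ and $e_f>0$, this was arranged in \S\ref{rational}. In the remaining case $o_f=r$. Then $\partial^0\Xi=0$, and $\partial^0\psi=0$ by \eqref{first}, so again $\psi\cong\Xi$.

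For almost all $\pi$, these lattices can be taken to come from one fixed basis. Lemma~\ref{glue} then gives a Hermitian matrix $H$ over $\zz_p[t^{\pm1}]$.

Localize $H$ at $(p,u)$. The result is the intersection of the lattices with $\pi\in(p,u)$, so it is the orthogonal sum of a free lattice in $\psi$ and a free lattice in $\kappa$. The determinant of the second is divisible by no prime, so it is a unit. Setting $t=1$, we may therefore assume that $H(1)=B\oplus U$ over $\zz_p$, where $B$ has size $r$ and $U$ is invertible.

Let $V_p$ be the Seifert matrix over $\zz_p$ given by Lemma~\ref{linear}. At primes other than $u$, the factor $u$ is the norm of a unit, so it does not affect the types. At $u$, the summand $uU$ has the same type as $u$ times the lattice in $\kappa$, and Witt cancellation removes both. Thus:
\begin{equation}\label{local}
\text{$V_p$ has the same types as $V_\qq$ over $\qq_p$, and its exponents at $p$ are the $m_i(p)$.}
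\end{equation}

\subsection{The link}

For all $p$ outside a finite set $S$, the matrix $V_\qq$ is itself a Seifert matrix over $\zz_p$ that satisfies \eqref{local}. For $p\in S$, Lemma~\ref{field} gives trivial integral matrices $N_p$ and $N_p'$ with $V_\qq\oplus N_p\cong V_p\oplus N_p'$ over $\qq_p$.

Consider the rational bilinear space $V_\qq\oplus\bigoplus_{p\in S}N_p$. For $p\in S$, it has a $\zz_p$--lattice whose matrix is the sum of $V_p$ and a trivial matrix. For the other $p$, take the standard lattice. These lattices are the completions of a single $\zz$--lattice; let $V$ be its matrix.

Then $V$ is integral and $V-V^\trans$ has torsion-free cokernel, since both hold at every $p$. Its rational types are those of $V_\qq$, and its exponents at each prime number $p$ are the $m_i(p)$. So $V$ is the Seifert matrix of a link with $r+1$ components and $h_L=1$ that realizes the datum. Adding a distant unknot adds a zero row and column to $V$. This raises $\mu_L$ and $h_L$ by one and changes neither $\sigma_L$ nor the $\delta_i(L)$. The proof of Theorem~\ref{main} is complete. \qed

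\section{Proofs of Proposition~\ref{effective} and the corollaries}\label{cors}

\begin{proof}[Proof of Proposition~\ref{effective}]
We work over $\zz_p[[u]]$, whose primes are the branches at $(p,u)$. Dividing $Q$ by an even power of $p$, we may assume that $Q=p^vQ_1$ with $v\le1$, where $Q_1\bmod p$ has order $d\le\deg P$ in $u$.

Modulo norms, write $c=c_0c_1$. Here $c_0$ is a product of distinct ordinary branches dividing $P$, and $c_1$ is prime to these branches and to $uw$. At every other branch $\beta$, condition (E3) gives $\{c_1,Q\}_\beta=0$. So at each branch, $c_1\langle1,-Q\rangle$ has an integral lattice whose determinant is $Q$ times a unit. By Lemma~\ref{glue}, the form is given by a $2\times2$ matrix $H$ over $\zz_p[[s]]$ with such a determinant.

Let $k$ be the least order in $s$ of an entry of $H\bmod p$. It is finite because $v\le1$. Then $Q\in(p,s^k)^2$, so $Q_1\in(p,s^k)$ and $k\le2d$.

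We claim that $H$ takes a value $c_2$ whose reduction modulo $p$ has order at most $d+1$ in $u$. If neither diagonal entry will do, then an off-diagonal entry $y$ has order $k$. Choose $\lambda$ with $\lambda y\equiv su^d\bmod p$. Since $s+\bar s=u$, the vector $(1,\lambda)$ has length of order $d+1$.

Now $c_1\langle1,-Q\rangle\cong c_2\langle1,-Q\rangle$, so $c_2$ may replace $c_1$. By Weierstrass preparation and Lemma~\ref{norms}, $c_2$ is a norm times a polynomial of degree at most $d+2$. This gives the bound.

With the degree bounded, (E6) at a given $p$ is a first-order statement about $\qq_p$, so it is decidable \cite{AK}. Only finitely many $p$ need to be examined. Finally, only finitely many admissible data have a given product $\prod\delta_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graph}]
Regard each non-split branch on a vertex $f$ as an edge that joins $f$ to the point of the branch. Conditions (E1)--(E3) ask for a finite set of edges with prescribed parity at each prime and each point. Such a set exists if and only if the prescribed parities sum to zero on each connected component. In case (b), conditions (E4)--(E6) are empty, and the result follows.

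In case (a) we have $n_u=n_w=1$. Conditions (E3)--(E5) then fix $\e_\beta=\{\gamma,P\}_\beta$ at every special branch, and these values satisfy (E1) by Lemma~\ref{recip}. Write $\gamma=(1+u)^a$. The fixed values vanish for odd $p$, and on $u$. For an ordinary vertex $f$, Lemma~\ref{recip} at $(2,u)$ shows that the fixed values on $f$ sum to
$$\{\gamma,f\}_w=a\,(5,f(4))_2=a\,v_2(f(4)).$$
Apply the first paragraph to the remaining edges. The condition for the component of $w$ follows from the others, because the $\tau_f$ sum to zero and so do the fixed values.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
There are $g_i\in\zz[u]$ with $\delta_i\doteq(1-t)g_i$ for $i\le r$, and with $\delta_i\doteq g_i$ and $g_i(0)=\pm1$ for $i>r$. Apply Lemma~\ref{linear} to the diagonal matrix with entries $\pm g_i$. For suitable signs, this gives a link with the required $r$, $\delta_i$ and $\sigma(0+)$, and hence with the same $P$ and $\tau_u$. Take a solution for the datum of this link.

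Suppose that $\tau_f$ has the wrong value for an ordinary prime $f$. Then $o_f>0$ and $f$ has a root in $(0,4)$. Choose an odd $p$ with $v_p(f(4))$ odd, and a non-square $n\in\zz_p^*$. At the point $(p,w)$ we have $\{n,f\}_w=1$, so by Lemma~\ref{recip} there is a non-split branch on $f$ at that point. Change $\e$ on this branch and on the branch $w$ at the same point. Neither is special. After this is done for all such $f$, condition (E2) for $w$ follows from (E1) and $\sum\tau_f=0$. We thus have a solution for the given datum.
\end{proof}

\section{Some examples}\label{ex}

All links in this section have non-zero Alexander polynomial. We list the values of a signature function on the successive open intervals between the roots in $(0,4)$.

\subsection{Two components}

Let $A_L=(t^3-1)(t^4+t^3+t^2+t+1)$. The ordinary factors are $f_1=3-u$ and $f_2=u^2-5u+5$, and the root of $f_1$ lies between those of $f_2$. There are sixteen admissible functions. The numbers $f_2(3)$, $f_1(4)$ and $f_2(4)$ are all $\pm1$, so $\Gamma'$ has no edges. Corollary~\ref{graph} requires $\tau_{f_1}=\tau_{f_2}=0$. The functions that occur are therefore
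$$\pm(1,-1,1,-1)\quad\text{and}\quad\pm(1,3,5,7).$$
The function $(1,3,1,-1)$ does not occur, although its first and last values are those of a function that does.

The choice of $\gamma$ can couple different components of $\Gamma'$. Let $A_L=(t-1)(t^2+1)(t^4+1)$. The factors $f_1=2-u$ and $f_2=u^2-4u+2$ meet each other and $w$ only at $(2,u)$, and $|f_i(4)|=2$. So the condition is $\tau_{f_1}=\tau_{f_2}$.

\subsection{Maximal signature for $(t^3-1)^r$}

Suppose that $L$ has $r+1$ components, $A_L=(t^3-1)^r$ and $\sigma_L(-1)=3r$. Put $f=3-u$. Admissibility forces $o_u=o_f=r$ and $\sigma=(r,3r)$. The prime $f$ does not meet $w$, and it meets $u$ only at $(3,u)$. So $\tau_f=\e_\beta$, where $\beta$ is the branch on $f$ at that point.

If $r$ is odd, (E4) gives $\e_\beta=0$. But $\sigma-\sigma_0$ jumps by $4r$ modulo $8$, so $\tau_f=1$. Hence there is no such link.

If $r=2$, then $P=-f^2$, $\tau_u=0$ and $\tau_f=\tau_w=1$. Take $\gamma=1$. Put $\e=1$ on the branches on $f$ and $u$ at $(3,u)$, and on the branches $u$ and $w$ at $(2,u)$. This is a solution: (E6) holds with $c=f$ for $p=3$ and with $c=-1$ for $p=2$. Connected sums give a link for every even $r$.

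\subsection{Three components and a root at $-1$}

Let $L$ have three components and $A_L=(t-1)^2(t+1)^2$. Suppose that $\sigma_L$ is continuous at $-1$. Then $e_w=0$, so $n_w=0$ and $P=\pm w$. Neither $-1$ nor $-5$ is a $2$--adic square, so (E5) forces $P=w$. Thus $\sigma_L$ vanishes identically. So the zero function, found in \cite[\S9.3]{GL}, is the only one for this polynomial that has no jump at $-1$.

\subsection{Condition (E6) cannot be dropped}

Let $r=2$ and
$$f=13u^2-72u+81\doteq13t^4+20t^3+15t^2+20t+13 .$$
The roots $9(4\pm\sqrt3)/13$ lie in $(0,4)$, and $f(4)=1$. Consider the datum with $\delta_1=(1-t)f$, $\delta_2=1-t$ and $\sigma=(2,4,6)$. Then $P=-f$, $\tau_u=0$ and $\tau_f=\tau_w=1$.

There is one branch on $f$ at $(3,u)$, and it is non-split. The values of $\gamma$ and $\e$ used above for $(t^3-1)^2$ satisfy (E1)--(E5) here as well. Moreover, (E1)--(E3) force $\e_u=1$ at $(3,u)$.

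We show that (E6) fails for $p=3$, where $\gamma$ is a square. Let $\beta$ be an ordinary branch at $(3,u)$ with $v_3(\beta(0))$ odd. It is not on $f$. The element $u$ has odd valuation in $k_\beta$, and the residue field of $k_\beta$ has odd degree over $\ff_3$. So $k_\beta[s]$ is ramified and $\chi_\beta(-1)=1$. In $k_\beta$, one of the terms $13u^2$ and $81$ of $f$ strictly dominates the other two terms, so $f$ is a square. Hence $\{c,P\}_\beta=v_\beta(c)\bmod2$, and by (E3) this must vanish.

It follows that $v_3(c_u)$ is even. Therefore $\{c,P\}_u=(c_u,-81)_3=0$, which contradicts $\e_u=1$. No three-component link has Alexander polynomial $(t-1)^2f$ and Murasugi signature $6$.

\end{document}
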